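\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
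\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\title[Traveling waves without surface tension]{Multilayer viscous traveling waves without surface tension: the sharp decay condition on the forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider $m\ge1$ stably stratified layers of viscous incompressible fluid of finite depth, driven by a bulk force and by interfacial stresses that translate at a nonzero speed in the $x_1$ direction. In dimensions $n\ge3$, the small data theory of Leoni--Tice and Stevenson--Tice requires positive surface tension on every interface. We determine what happens without this hypothesis. If the data are small in a Sobolev space with weight $\br{x_1}^{1/2}$, then a locally unique classical traveling wave exists for all nonnegative surface tensions, and it converges at a linear rate as the surface tensions vanish. The exponent $1/2$ is optimal. If even one surface tension is zero, then there are smooth data, arbitrarily small in every Sobolev space with weight $\br{x_1}^{\delta}$, $\delta<1/2$, that admit no finite energy traveling wave with Lipschitz graph interfaces, small or large. In dimension two, we show that all nonnegative surface tensions are allowed without any weight.
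\end{abstract}
\maketitle

\section{Introduction}

\subsection{Eulerian formulation}

Fix a dimension $n\ge2$ and a number of layers $m\ge1$, and put $d=n-1$. Points of $\R^n$ are written $(x,y)$, with $x=(x_1,x')\in\R\times\R^{d-1}$. Let $0=a_0<a_1<\dots<a_m$. Given free surface functions $\eta=(\eta_\ell)_{\ell=1}^m$ on $\R^d$, and with $\eta_0=0$, the layers and their boundaries are
\[
\Omega_\ell[\eta]=\{a_{\ell-1}+\eta_{\ell-1}(x)<y<a_\ell+\eta_\ell(x)\},\qquad \Sigma_\ell[\eta]=\{y=a_\ell+\eta_\ell(x)\}.
\]
The whole fluid occupies $\Omega^{\mathrm e}[\eta]=\{0<y<a_m+\eta_m(x)\}$. We abbreviate $\Omega_\ell=\Omega_\ell[0]$, $\Sigma_\ell=\Sigma_\ell[0]$, and $\Omega=\bigcup_\ell\Omega_\ell$.

The $\ell^{\rm th}$ layer has viscosity $\mu_\ell>0$ and density $\rho_\ell$, where $\rho_1>\dots>\rho_m>0$. We set $\mu_{m+1}=\rho_{m+1}=0$ and $g_\ell=\mathfrak g(\rho_\ell-\rho_{\ell+1})>0$, where $\mathfrak g>0$ is the strength of gravity. The surface tensions are $\sigma=(\sigma_\ell)_{\ell=1}^m\in[0,\infty)^m$. A wave traveling with velocity $\gamma e_1$, $\gamma\ne0$, is a solution of
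\begin{equation}\label{eulerian}
\begin{cases}
\rho_\ell(v-\gamma e_1)\cdot\nabla v+\nabla\cdot S(q,v)=\mathcal F,\quad\nabla\cdot v=0&\text{in }\Omega_\ell[\eta],\\
\jump{S(q,v)}_\ell\cN_\ell=(\sigma_\ell\mathrm H(\eta_\ell)-g_\ell\eta_\ell)\cN_\ell+T_\ell\cN_\ell&\text{on }\Sigma_\ell[\eta],\\
\gamma\pd_1\eta_\ell+v\cdot\cN_\ell=0&\text{on }\Sigma_\ell[\eta],\\
\jump{v}_\ell=0&\text{on }\Sigma_\ell[\eta],\ \ell<m,\\
v=0&\text{on }\Sigma_0,
\end{cases}
\end{equation}
for $\ell\in\{1,\dots,m\}$; see \cite[Section 1.1]{ST1} for the derivation. Here $v$ is the velocity and $q$ is the pressure minus its hydrostatic part. In the $\ell^{\rm th}$ layer $S(q,v)=qI-\mu_\ell\DD v$, with $\DD v=\nabla v+\nabla v^{\rm t}$. The normal is $\cN_\ell=(-\nabla\eta_\ell,1)$, and $\mathrm H(\zeta)=\nabla\cdot((1+|\nabla\zeta|^2)^{-1/2}\nabla\zeta)$. The jump $\jump{\cdot}_\ell$ is the trace from above minus the trace from below, the former being zero when $\ell=m$.

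The data are symmetric stress tensors $T_\ell$ on $\R^d$ and vector fields $f_\ell$ on $\R^n$. The latter determine the force through $\mathcal F(x,y)=f_\ell(x,Y_\ell(y,\eta(x)))$ in $\Omega_\ell[\eta]$, where either
\begin{equation}\label{conventions}
Y_\ell(y,\eta)=y\qquad\text{or}\qquad Y_\ell(y,\eta)=a_{\ell-1}+\frac{(a_\ell-a_{\ell-1})(y-a_{\ell-1}-\eta_{\ell-1})}{a_\ell+\eta_\ell-a_{\ell-1}-\eta_{\ell-1}}.
\end{equation}
The first choice prescribes the force in physical space. The second prescribes it in the flattened coordinates of \cite{ST1}. Our results for $n\ge3$ hold for both. With $\br{x_1}=(1+x_1^2)^{1/2}$, we measure the data in the space $\cD^s_\delta$ with norm
\[
\norm{(T,f)}_{\cD^s_\delta}=\sum_{\ell=1}^m\Big(\norm{\br{x_1}^\delta T_\ell}_{H^{s+1/2}(\R^d)}+\norm{\br{x_1}^\delta f_\ell}_{H^s(\R^n)}\Big).
\]
Reflection in $x_1$ reverses the sign of $\gamma$, so we assume from now on that
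\[
c:=-\gamma>0.
\]
In the frame of the wave, the fluid then arrives from $x_1=-\infty$.

\subsection{Remarks on earlier work}

Leoni and Tice \cite{LT} solved \eqref{eulerian} for one layer and small data in unweighted Sobolev spaces. Stevenson and Tice \cite[Theorems 1 and 5.5]{ST1} did so for $m\ge2$. Both theorems assume that
\begin{equation}\label{old}
\sigma_\ell>0\text{ for all }\ell,\qquad\text{or}\qquad n=2\text{ and }\sigma=0.
\end{equation}
The theory now also covers inclined and periodic flows \cite{KT}, compressible fluids \cite{ST2}, speeds near zero \cite{ST3}, heat conduction \cite{CT}, and large, slow periodic waves \cite{BN}. To our knowledge, all of these extensions need surface tension when $n\ge3$. Traveling waves in the limit of vanishing surface tension are studied in \cite{ST4} for the shallow water model.

Steady three dimensional flows without surface tension have been constructed in other settings. The closest work is that of Abergel and Bailly \cite{AB}, who treat a single layer flowing down a channel, using weighted Sobolev spaces and the Nash--Moser theorem. Earlier, Bemelmans \cite{Bem} used a hard implicit function theorem for a bounded body of fluid. We know of no previous result that identifies the necessary rate of decay, or that shows nonexistence for small smooth data.

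For the initial value problem without surface tension we refer to Beale \cite{Be1}, Guo--Tice \cite{GT}, and Wang--Tice--Kim \cite{WTK}, and for the limit $\sigma\to0$ to Tan--Wang \cite{TW}. We borrow from \cite{GT} the two-tier principle, in which decay of low norms compensates for growth of the highest norm of the surface. In our setting $x_1$ plays the role of time.

\subsection{Reformulation in a fixed domain}\label{sec:flat}

We use a smoothing change of variables of the kind introduced by Beale \cite{Be2}. Fix $0<h_0\le1/2$ with $4h_0<\min_\ell(a_\ell-a_{\ell-1})$, a function $\chi\in C_c^\infty((-2h_0,2h_0))$ equal to $1$ on $[-h_0,h_0]$, and $\theta\in C_c^\infty(B_{\R^d}(0,1))$ with integral $1$. Let
\[
\bar\eta(x,y)=\sum_{\ell=1}^m\chi(y-a_\ell)\int_{\R^d}\theta(z)\eta_\ell(x-(y-a_\ell)z)\,dz,\qquad\Psi(x,y)=(x,y+\bar\eta(x,y)).
\]
When $\eta$ is small in $C^1_b$, the map $\Psi$ is a diffeomorphism taking $\Omega_\ell$ onto $\Omega_\ell[\eta]$. Put $J=1+\pd_y\bar\eta$, $\cA=(\nabla\Psi)^{-\rm t}$, and $\nabla_\cA=\cA\nabla$, and let $S_\cA$ be $S$ with $\nabla_\cA$ in place of $\nabla$. We also set
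\[
\Pi=(1-\Delta)^{-1}\text{ on }\R^d,\qquad h_\ell=\sum_{j\ge\ell}g_j\Pi\eta_j,\qquad\mathfrak s_\ell=Y_\ell(y+\bar\eta,\eta)-y.
\]
For the unknowns $u=v\circ\Psi$ and $p=q\circ\Psi-h_\ell$ in $\Omega_\ell$, system \eqref{eulerian} becomes
\begin{equation}\label{flat}
\begin{cases}
\nabla_\cA\cdot u=0&\text{in }\Omega_\ell,\\
\rho_\ell(u+ce_1)\cdot\nabla_\cA u+\nabla_\cA\cdot S_\cA(p,u)=-(\nabla h_\ell,0)+f_\ell(x,y+\mathfrak s_\ell)&\text{in }\Omega_\ell,\\
\jump{S_\cA(p,u)}_\ell\cN_\ell=(\sigma_\ell\mathrm H(\eta_\ell)-g_\ell(1-\Pi)\eta_\ell)\cN_\ell+T_\ell\cN_\ell&\text{on }\Sigma_\ell,\\
c\pd_1\eta_\ell=u\cdot\cN_\ell&\text{on }\Sigma_\ell,
\end{cases}
\end{equation}
where $u$ vanishes on $\Sigma_0$ and has no jump across $\Sigma_1,\dots,\Sigma_{m-1}$.

\subsection{Main results and discussion}

Our first theorem removes hypothesis \eqref{old} when $n\ge3$. The Banach spaces $\cX^s_\sigma$ of triples $U=(p,u,\eta)$ are given in Definition \ref{spaces}. In the range of the theorem they satisfy, uniformly in $\sigma$,
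\[
\norm{p}_{H^s(\Omega)}+\norm{u}_{H^{s+1}(\Omega)}+\norm{\nabla\eta}_{H^{s-3/2}}+\norm{\br{x_1}^{1/2}u}_{L^\infty}+\norm{\br{x_1}^{1/2}\eta}_{L^\infty}\lesssim\norm{U}_{\cX^s_\sigma}.
\]

\begin{mainthm}[Proved in Section \ref{sec:exist}]\label{thm1}
Let $n\ge3$ and $\bar\sigma>0$, and let $s>n/2+8$ be an integer. There are $\ep_0,\ep_1,C>0$ such that the following hold for every $\sigma\in[0,\bar\sigma]^m$.
\begin{enumerate}
\item If $\norm{(T,f)}_{\cD^s_{1/2}}\le\ep_0$, then \eqref{flat} has exactly one solution $U^\sigma$ with $\norm{U^\sigma}_{\cX^s_\sigma}\le\ep_1$. It gives a classical solution of \eqref{eulerian}, and $\norm{U^\sigma}_{\cX^s_\sigma}\le C\norm{(T,f)}_{\cD^s_{1/2}}$.
\item The map $(T,f)\mapsto U^\sigma$ is Lipschitz from this ball of $\cD^s_{1/2}$ into $\cX^{s-1}_\sigma$, with constant $C$.
\item If $s>n/2+15$, then $\norm{U^\sigma-U^{\sigma'}}_{\cX^{s-8}_0}\le C|\sigma-\sigma'|\norm{(T,f)}_{\cD^s_{1/2}}$ for all $\sigma'\in[0,\bar\sigma]^m$.
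\end{enumerate}
\end{mainthm}

One would like to dispense with the weight. Our second theorem shows that this is impossible, and that the exponent cannot be lowered at all. It concerns finite energy solutions (Definition \ref{finite energy}). These are weak solutions with $v\in H^1\cap L^\infty$ and decaying Lipschitz interfaces. They need not be small, and they include the solutions of \cite{LT,ST1} and of Theorem \ref{thm1}.

\begin{mainthm}[Proved in Section \ref{sec:non}]\label{thm2}
Let $n\ge3$ and $\sigma\in[0,\infty)^m$, with $\sigma_k=0$ for some $k$. There is a sequence of smooth data, tending to zero in $\cD^s_\delta$ for every $s\ge0$ and every $\delta<1/2$, for none of which \eqref{eulerian} has a finite energy solution. These data and all their derivatives are $O(|x_1|^{-1}\log^2|x_1|)$ as $|x_1|\to\infty$.
\end{mainthm}

In the plane the obstruction is absent, and the mixed cases omitted from \eqref{old} need no weight.

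\begin{mainthm}[Proved in Section \ref{sec:2d}]\label{thm3}
Let $n=2$, $m\ge2$, $s>1$, and $\sigma\in[0,\infty)^m$, and use the second convention in \eqref{conventions}. Then the conclusions of \cite[Theorem 5.5]{ST1} hold: small data in $\cD^s_0$ generate a locally unique classical solution, which depends smoothly on the data and on $\gamma\ne0$.
\end{mainthm}

Thus the unweighted theorem of \cite{ST1} is true exactly when $n=2$ or all $\sigma_\ell$ are positive. In every other case, and for integers $s>n/2+8$,
\[
\text{all sufficiently small data in $\cD^s_\delta$ admit a finite energy solution}\iff\delta\ge\tfrac12 .
\]
We do not claim that the regularity in Theorem \ref{thm1} is optimal. Compared with \cite{ST1}, the threshold for $s$ is higher, the velocity has one derivative fewer, and the dependence on the data is only shown to be Lipschitz, with $\gamma$ fixed. Theorem \ref{thm2} says nothing about interfaces that fail to be Lipschitz graphs.

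The first two theorems come from the same mechanism. At high frequencies the kinematic condition has the form
\[
(ce_1+b)\cdot\nabla\eta_\ell+\big(\text{damping of size }|D|^{-1}+\sigma_\ell|D|\big)\eta_\ell=\text{source},
\]
where $b$ is the horizontal velocity on the interface. If $\sigma_\ell>0$, the damping controls $b\cdot\nabla\eta_\ell$. If $n=2$, the term $c\pd_1\eta_\ell$ does. Otherwise neither does, and a short transverse wave travels far with little damping. Meanwhile the flow can compress it by a factor $\exp(c^{-1}\int|\nabla b|\,dx_1)$. If $\br{x_1}^\delta\nabla b$ is square integrable in $x_1$, then over a distance $L$ this integral is $O(\sqrt{\log L})$ when $\delta=1/2$, but it can be of order $L^{1/2-\delta}$ when $\delta<1/2$.

At $\delta=1/2$ the integral may still diverge, so we do not try to straighten the streamlines. We absorb the growth with a decreasing weight in a frequency localized energy estimate, and we conclude with the contraction mapping principle. For $\delta<1/2$ we build a weak straining flow that squeezes a tiny ridge of the interface. The mass of the ridge is almost conserved while its width shrinks, so its height must become large.

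\subsection{Outline}

Section \ref{sec:stokes} introduces the function spaces and transfers the Stokes theory of \cite{ST1} to them. Section \ref{sec:surface} solves the linear equation for the free surfaces, first without and then with the transport term. Section \ref{sec:nonlinear} proves Theorems \ref{thm1} and \ref{thm3}. Section \ref{sec:non} proves Theorem \ref{thm2} and can be read independently. Appendix \ref{appendix} collects analytic tools.

\subsection{Notational conventions}

We write $D=-\ii\nabla$ on $\R^d$, with frequency variable $\xi=(\xi_1,\xi')$, and we split vectors as $u=(u_\|,u_n)$. A norm without subscript is an $L^2$ norm. Sobolev norms on $\Omega$ are taken layer by layer. A left subscript $0$, as in ${}_0H^t(\Omega)$, indicates fields that vanish on $\Sigma_0$ and have no jumps across the inner interfaces. For a weight $\omega(x_1)$ we put $\norm{F}_{H^t_\omega}=\norm{\omega F}_{H^t}$. For $i\in\mathbb Z$, the symbols $|F|_{i,t}$ and $|F|_{i,\infty}$ denote the $H^t$ and $L^\infty$ norms of $F$ over the part of its domain where $|x_1-i|<1$.

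We fix a Littlewood--Paley decomposition $1=\sum_{j\ge0}P_j$ on $\R^d$. The symbol of $P_0$ is supported in $|\xi|\le2$, and that of $P_j$, $j\ge1$, in $2^{j-1}\le|\xi|\le2^{j+1}$. In Sections \ref{sec:stokes}--\ref{sec:nonlinear}, implicit constants are uniform for $\sigma\in[0,\bar\sigma+1]^m$. Results of \cite{ST1} are numbered as in the arXiv version.

\section{Multilayer traveling Stokes in weighted spaces}\label{sec:stokes}

\subsection{Three scales of weighted spaces}

In this subsection $n\ge3$. Let
\[
w(x_1)=(\br{x_1}-x_1)^{1/4},\qquad\Theta=\min\{1,|D'|\}^{1/3},
\]
where $D'$ acts in $x'$. The weight $w$ is comparable to $|x_1|^{1/4}$ near $-\infty$ and to $x_1^{-1/4}$ near $+\infty$. It satisfies
\begin{equation}\label{w}
w'=-\frac{w}{4\br{x_1}},\qquad1+w\lesssim\br{x_1}^{1/4}\lesssim w\br{x_1}^{1/2}.
\end{equation}
The multiplier $\Theta$ commutes with functions of $x_1$ and with restriction to the strips $|x_1-i|<1$.

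\begin{defn}[Spaces for velocities, geometry, and sources]\label{spaces}
For $t\ge6$ we define spaces of functions on $\R^d$ or $\Omega$ by
\begin{align*}
\norm{F}_{V^t}&=\norm{(1+w)F}_{H^t}+\norm{\br{x_1}^{1/2}\Theta F}_{H^{t-6}},\\
\norm{F}_{G^t}&=\sup_{i\in\mathbb Z}\Big(w(i)|F|_{i,t}+|F|_{i,t-1}+\br{i}^{1/2}|\Theta F|_{i,t-6}\Big),\\
Z^t&=\Big(H^t_{w\br{x_1}^{1/2}}\cap H^{t-1}_{\br{x_1}^{1/2}}\Big)+H^{t+1}_{\br{x_1}^{1/2}}.
\end{align*}
For $r\ge8$, the space $E^r_\sigma$ of free surface tuples has norm
\[
\norm{\eta}_{E^r_\sigma}=\sum_{\ell=1}^m\Big(\norm{\eta_\ell}_{G^r}+\norm{\nabla\eta_\ell}_{V^{r-2}}+\sigma_\ell\norm{\nabla^2\eta_\ell}_{V^{r-1}}\Big),
\]
the last term being omitted if $\sigma_\ell=0$. Finally, $\cX^s_\sigma=V^s(\Omega)\times{}_0V^{s+1}(\Omega)\times E^{s+1/2}_\sigma$.
\end{defn}

These are Banach spaces. A bounded sequence in $E^r_\sigma$ or $\cX^s_\sigma$ has a subsequence that converges weakly in $L^2$ on every strip, and the norms are lower semicontinuous under this convergence.

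\begin{prop}[Mapping and product properties]\label{products}
Let $t>6$.
\begin{enumerate}
\item We have $Z^t\hookrightarrow V^t\hookrightarrow G^t$, $Z^t\hookrightarrow H^{t-1}_{\br{x_1}^{1/2}}$, and $H^t_{\br{x_1}^{1/2}}\hookrightarrow V^t$. In each scale, derivatives map index $t+1$ to index $t$. In the scales $V$ and $Z$, traces map index $t+1/2$ to $t$, vertical integration preserves the index, and $\Pi$ raises it by $2$. The map $\eta\mapsto\bar\eta$ is bounded from $G^t(\R^d)$ to $G^{t+1/2}(\Omega)$.
\item If $t>n/2+6$, then $|F|_{i,\infty}\lesssim|\Theta F|_{i,t-6}$, and
\[
\norm{F_1F_2}_{G^t}\lesssim\norm{F_1}_{G^t}\norm{F_2}_{G^t},\qquad\norm{F_1F_2}_{Z^t}\lesssim\norm{F_1}_{V^t}\norm{F_2}_{G^t}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Apart from its last assertion, the first item follows from \eqref{w} and Appendix \ref{app:weights}. By Plancherel's theorem, $\eta\mapsto\bar\eta$ is bounded from $H^a(\R^d)$ to $H^{a+1/2}(\R^n)$ for $a\ge0$. This map commutes with $\Theta$, and $\bar\eta(x,y)$ depends only on the values of $\eta$ within distance $1$ of $x$. The last assertion follows.

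For the second item, $\min\{1,|\xi'|\}^{-2/3}\br{\xi}^{-2(t-6)}$ is integrable because $d-1\ge1$. The same is true with the vertical frequency included. We extend $F$ from a strip by an operator acting only in $x_1$ and $y$, and the $L^\infty$ bound follows from Cauchy--Schwarz on the Fourier side. Now apply the standard inequality
\[
|F_1F_2|_{i,a}\lesssim|F_1|_{i,\infty}|F_2|_{i,a}+|F_1|_{i,a}|F_2|_{i,\infty}
\]
with $a=t$ and $a=t-1$. If $[F]_i$ denotes the expression under the supremum in the $G^t$ norm, we obtain
\[
w(i)\br{i}^{1/2}|F_1F_2|_{i,t}+\br{i}^{1/2}|F_1F_2|_{i,t-1}\lesssim[F_1]_i[F_2]_i.
\]
Taking the supremum gives the first product estimate. Since $\sum_i[F_1]_i^2\lesssim\norm{F_1}_{V^t}^2$, taking the $\ell^2$ norm gives the second.
\end{proof}

\subsection{The stress problem}

Define
\[
\Phi(p,u)=\big(\nabla\cdot u,\ \nabla\cdot S(p,u)+c\rho_\ell\pd_1u,\ (\jump{S(p,u)e_n}_\ell)_{\ell=1}^m\big),\qquad\tau(\xi)=\min\{|\xi|^2,|\xi|^{-1}\}.
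\]
We rely on the following results of Stevenson and Tice \cite[Theorem 2.13, Proposition 2.16, Theorem 2.19]{ST1}. Their proofs also apply when $m=1$; see also \cite{LT}.

\begin{thm}[Unweighted theory]\label{cited}
Let $n\ge2$ and $t\ge0$. Over $\R$ and over $\C$, the map
\[
\Phi:H^{t+1}(\Omega)\times{}_0H^{t+2}(\Omega)\to H^{t+1}(\Omega)\times H^t(\Omega)\times H^{t+1/2}(\R^d)^m
\]
is an isomorphism. For $\psi=(\psi_\ell)_{\ell=1}^m$, let $\nu\psi=(\Tr_{\Sigma_\ell}u_n)_{\ell=1}^m$, where $\Phi(p,u)=(0,0,(\psi_\ell e_n)_\ell)$. Then $\nu$ is a Fourier multiplier. Its symbol $\bn$ satisfies, for a.e. $\xi$ and all $a\in\C^m$,
\[
\bn(-\xi)=\overline{\bn(\xi)},\qquad|\bn(\xi)|\lesssim\tau(\xi),\qquad\operatorname{Re}(\bn(\xi)a,a)_{\C^m}\gtrsim\tau(\xi)|a|^2.
\]
\end{thm}

\begin{prop}[Weighted theory]\label{weighted stokes}
Let $\omega$ be one of $1+w$, $\br{x_1}^{1/4}$, $\br{x_1}^{1/2}$, $w\br{x_1}^{1/2}$.
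\begin{enumerate}
\item $\Phi^{-1}$ remains bounded when every space $H^a$ in Theorem \ref{cited} is replaced by $H^a_\omega$. For $t\ge6$ it also remains bounded in the scales $V$ and $Z$.
\item If $\ell\ne l$, the entry $\nu_{\ell l}$ is bounded from $H^{1/2}_\omega$ to $H^a_\omega$ for every $a\ge0$.
\item Let $0<\varphi(x_1)\lesssim1+w(x_1)$ satisfy $|\varphi^{(j)}|\le C_j\Lambda^{-1}\varphi$ for all $j\ge1$. If $\Lambda$ is large and $\psi\in H^{1/2}_{1+w}$, then
\[
\norm{\varphi\nu\psi-\nu(\varphi\psi)}_{H^{3/2}}\le C\Lambda^{-1}\norm{\varphi\psi}_{H^{1/2}}.
\]
Both $C$ and the lower bound for $\Lambda$ depend on $\varphi$ only through the constants $C_j$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\varphi$ obeys the derivative bounds in the third item, then the Leibniz rule gives $\varphi\Phi\varphi^{-1}=\Phi+O(\Lambda^{-1})$ in operator norm. For large $\Lambda$ this operator is therefore invertible, with inverse $\Phi^{-1}+O(\Lambda^{-1})$. Take $\varphi=\omega(\cdot/\Lambda)$, which is comparable to $\omega$. For weighted data we obtain a solution in the weighted space. Since $\omega\gtrsim1$, it is the solution given by Theorem \ref{cited}. As $\Theta$ commutes with $\Phi$, the first item follows.

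In the third item, the solution $(p,u)$ defining $\nu\psi$ satisfies $\varphi(p,u)\in H^1\times H^2$, by the first item. Hence $\varphi(p,u)=(\varphi\Phi\varphi^{-1})^{-1}(0,0,\varphi\psi e_n)$, and we take traces.

For the second item, let $(p,u)$ solve the problem with normal stress on $\Sigma_l$ only. Let $\chi_1(y)$ be a cutoff equal to $1$ near $a_\ell$ and vanishing near every other $a_j$. The boundary component of $\Phi(\chi_1p,\chi_1u)$ is zero, and its first component is $\chi_1'u_n$. Its second component is linear in $p,u,\nabla u$, with coefficients supported in $\operatorname{supp}\chi_1$. So if $(p,u)$ is of class $H^{t+1}_\omega\times H^{t+2}_\omega$ near $\operatorname{supp}\chi_1$, the first item gives $\chi_1(p,u)\in H^{t+2}_\omega\times H^{t+3}_\omega$. We iterate from $t=0$ with nested cutoffs.
\end{proof}

\subsection{The symbol of the surface operator}

Let
\[
o_\ell(\xi)=g_\ell+\sigma_\ell|\xi|^2,\qquad\bo=\operatorname{diag}(o_1,\dots,o_m),\qquad\bp(\xi)=\ii c\xi_1I+\bn(\xi)\bo(\xi).
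\]
In the next proof, the pairing with $\bo a$ comes from \cite{ST1}. Differentiating a symbol by conjugating the PDE with exponentials is in the spirit of \cite{ST3}.

\begin{prop}[Symbol bounds uniform in $\sigma$]\label{symbol}
Let $n\ge2$. Then, almost everywhere,
\[
|\bp(\xi)^{-1}|\lesssim(|\xi_1|+\tau(\xi))^{-1},\qquad|\pd_{\xi_1}\bp(\xi)|\lesssim\br{\xi},
\]
where the derivative is taken in the weak sense.
\end{prop}
\begin{proof}
Since $\bo$ is real and diagonal, $\operatorname{Re}(\bp a,\bo a)=\operatorname{Re}(\bn\bo a,\bo a)\gtrsim\tau|\bo a|^2$. Thus $\tau|a|\lesssim\tau|\bo a|\lesssim|\bp a|$. It follows that $c|\xi_1||a|\le|\bp a|+|\bn\bo a|\lesssim|\bp a|$, which proves the first bound.

For small real $h$ we have $e^{-\ii hx_1}\Phi e^{\ii hx_1}=\Phi+O(|h|)$. Hence $e^{-\ii hx_1}\nu e^{\ii hx_1}-\nu$ has norm $O(|h|)$ from $H^{1/2}$ to $H^{3/2}$. Its symbol is $\bn(\xi+he_1)-\bn(\xi)$, so $|\pd_{\xi_1}\bn|\lesssim\br{\xi}^{-1}$. This gives the second bound.
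\end{proof}

The terms of the first three equations of \eqref{flat} that are linear in $\eta$ form the tuple
\[
\cL\eta=\big(0,\ -(\nabla h_\ell,0),\ ((\sigma_\ell\Delta\eta_\ell-g_\ell(1-\Pi)\eta_\ell)e_n)_\ell\big).
\]
Since $1-\Pi=-\Pi\Delta$, this depends only on $\nabla\eta$, and
\begin{equation}\label{L bound}
\norm{\cL\eta}_{V^s\times V^{s-1}\times V^{s-1/2}}\lesssim\norm{\eta}_{E_\sigma^{s+1/2}}.
\end{equation}
Let $u[\eta]$ be the velocity component of $\Phi^{-1}\cL\eta$. If $\eta\in H^{5/2}$, adding $h_\ell$ to the pressure turns the data into $(0,0,(-o_\ell(D)\eta_\ell e_n)_\ell)$. Because $u[\eta]$ is solenoidal, we get
\begin{equation}\label{p(D)}
(\bp(D)\eta)_\ell=c\pd_1\eta_\ell-\Tr_{\Sigma_\ell}u[\eta]_n=c\pd_1\eta_\ell+\nabla\cdot\int_0^{a_\ell}u[\eta]_\|\,dy.
\end{equation}
When only $\nabla\eta\in H^{5/2}$ is known, we take \eqref{p(D)} as the definition of $\bp(D)\eta\in L^2$. This operator commutes with derivatives and with the $P_j$.

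\section{The linear equation for the free surfaces}\label{sec:surface}

In this section $n\ge3$. Given tuples $b=(b_\ell)$ and $K=(K_\ell)$ of vector fields on $\R^d$, we solve
\begin{equation}\label{surface}
\bp(D)\eta+(1-\Pi)(b\cdot\nabla\eta)=\nabla\cdot K.
\end{equation}
Here $(b\cdot\nabla\eta)_\ell=b_\ell\cdot\nabla\eta_\ell$ and $(\nabla\cdot K)_\ell=\nabla\cdot K_\ell$.

\subsection{Decay in the absence of transport}

Define $QK$ by $\widehat{QK}=\bp^{-1}(\ii\xi\cdot\hat K)$. This makes sense because $|\xi|(|\xi_1|+|\xi|^2)^{-1}$ is square integrable near the origin.

\begin{lem}[Decay estimates]\label{decay}
Let $t\ge5/2$ and $\eta=QK$. Then
\begin{multline*}
\norm{\br{x_1}^{1/4}\nabla\eta}_{H^t}+\norm{\br{x_1}^{1/2}\Theta\nabla\eta}_{H^t}+\norm{\br{x_1}^{1/2}\nabla^2\eta}_{H^{t-1}}\\
+\sup_{x_1}\Big(\br{x_1}^{1/4}\norm{\eta(x_1,\cdot)}+\br{x_1}^{1/2}\norm{\Theta\eta(x_1,\cdot)}\Big)\lesssim\norm{\br{x_1}^{1/2}K}_{H^{t+5}}.
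\end{multline*}
\end{lem}
\begin{proof}
\textbf{Step 1: Derivatives of $\eta$.} The norm $\norm{\br{x_1}^\delta F}$ is equivalent to the norm of $\hat F$ in $L^2_{\xi'}H^\delta_{\xi_1}$. In view of \eqref{LP}, it suffices to study $M=\xi_j\xi_l\br{\xi}^{-5}\bp^{-1}$ as a pointwise multiplier on $H^\delta(\R)$, for fixed $\xi'\ne0$.

If $|\xi|\ge1$, then Proposition \ref{symbol} gives $|\bp^{-1}|\lesssim\br{\xi}\br{\xi_1}^{-1}$. Hence $|M|+|\pd_{\xi_1}M|\lesssim\br{\xi_1}^{-2}$. If $|\xi|\le1$, put $\lambda=|\xi_1|+|\xi'|^2$. Then $|\bp^{-1}|\lesssim\lambda^{-1}$, so
\[
|M|\lesssim1,\qquad|\pd_{\xi_1}M|\lesssim\frac{|\xi|}{\lambda}+\frac{|\xi|^2}{\lambda^2}\lesssim1+\frac{|\xi'|^2}{\lambda^2},\qquad|\xi||\pd_{\xi_1}M|\lesssim1+\frac{|\xi'|^3}{\lambda^2}.
\]
Taking norms in $\xi_1$, we find
\[
\norm{M}_{L^\infty}+\norm{\pd_{\xi_1}M}_{L^1}+\norm{\pd_{\xi_1}(\xi\br{\xi}^{-1}M)}_{L^2}\lesssim1,\qquad\norm{\pd_{\xi_1}M}_{L^2}\lesssim\max\{1,|\xi'|^{-1}\}.
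\]

Indicators of half-lines are multipliers on $H^{1/4}(\R)$ \cite{Str}. The function $M$ is their superposition against $\pd_{\xi_1}M\,d\xi_1$, so its multiplier norm on $H^{1/4}$ is $O(1)$. Its multiplier norm on $H^1$ is at most $C(\norm{M}_{L^\infty}+\norm{\pd_{\xi_1}M}_{L^2})$. Since $H^{1/2}=[H^{1/4},H^1]_{1/3}$, its norm on $H^{1/2}$ is $O(\max\{1,|\xi'|^{-1/3}\})$, and $\Theta$ cancels this factor. Finally, $\xi\br{\xi}^{-1}M$ is uniformly bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. This bounds the first three terms.

\textbf{Step 2: The function $\eta$ itself.} Fix $\ell$ and put $\tilde K=K_\ell-\int_0^{a_\ell}u[\eta]_\|\,dy$. By Step 1 and Proposition \ref{weighted stokes}, we control $\br{x_1}^{1/4}\tilde K$ and $\br{x_1}^{1/2}\Theta\tilde K$ in $H^1$. By \eqref{p(D)}, the function $z=c\eta_\ell-\tilde K_1$ satisfies $\pd_1z=\nabla'\cdot\tilde K'$. Let $\mathcal F'$ be the Fourier transform in $x'$. For a.e. $\xi'$, the function $\mathcal F'z(\cdot,\xi')$ lies in $H^1(\R)$, since $\nabla z\in L^2$. Integrating from the nearer end of the line gives
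\[
|\mathcal F'z(x_1,\xi')|^2\le2\int_{|a|\ge|x_1|}|\mathcal F'\tilde K(a,\xi')|\,|\mathcal F'\nabla'z(a,\xi')|\,da.
\]
Multiply by $\br{x_1}^{1/2}$, or by $\br{x_1}\min\{1,|\xi'|\}^{2/3}$, and integrate in $\xi'$. Cauchy--Schwarz yields the last two bounds with $z$ in place of $\eta$. They hold for $\tilde K_1$ by the trace theorem, and hence for $\eta_\ell$.
\end{proof}

\subsection{A frequency localized transport estimate}

Lemma \ref{decay} loses derivatives. We recover them one dyadic block at a time.

\begin{lem}[Damped transport with a monotone weight]\label{dyadic}
Fix $\ell$ and $j\ge3$, and put $d_j=2^{-j}+\sigma_\ell2^j$. Let $b\in W^{1,\infty}(\R^d;\R^d)$ with $|b|\le c/2$. Suppose that $\zeta$ is real, has spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$, satisfies $(1+w)\zeta\in L^2$, and solves
\[
(ce_1+b)\cdot\nabla\zeta+\tfrac12(\nabla\cdot b)\zeta+\nu_{\ell\ell}o_\ell(D)\zeta=R^1+R^2.
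\]
Then, uniformly in $j$ and $b$,
\[
d_j\norm{(1+w)\zeta}+\sup_iw(i)|\zeta|_{i,0}\lesssim\norm{w\br{x_1}^{1/2}R^1}+2^{j/2}\norm{(1+w)R^2}.
\]
\end{lem}
\begin{proof}
Fix a nonzero Schwartz function $k_0\ge0$ on $\R$ with spectrum in $[-1,1]$. We use the weights $\varphi=k_0*\varphi_0$, where
\[
\varphi_0(x_1)=1+w(x_1/\Lambda)\qquad\text{or}\qquad\varphi_0(x_1)=w(x_1/\Lambda)\big(2-\tanh((x_1-i)/\Lambda)\big),\quad i\in\mathbb Z.
\]
They are decreasing, and $|\varphi^{(l)}|\le C_l\Lambda^{-1}\varphi$ for $l\ge1$, with $C_l$ independent of $i$ and of $\Lambda\ge1$.

Write $A_\ell=\nu_{\ell\ell}o_\ell(D)$. The function $z=\varphi\zeta$ has spectrum in $|\xi|\asymp2^j$, so Theorem \ref{cited} gives $(A_\ell z,z)_{L^2}\gtrsim d_j\norm{z}^2$. By the Leibniz rule,
\[
\norm{\varphi o_\ell(D)\zeta-o_\ell(D)z}_{H^{1/2}}\lesssim\Lambda^{-1}\sigma_\ell\norm{z}_{H^{3/2}}.
\]
Combining this with the third item of Proposition \ref{weighted stokes}, we get
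\[
|(\varphi A_\ell\zeta-A_\ell z,z)_{L^2}|\le\norm{\varphi A_\ell\zeta-A_\ell z}_{H^{3/2}}\norm{z}_{H^{-3/2}}\lesssim\Lambda^{-1}d_j\norm{z}^2.
\]
We fix $\Lambda$ so large that $(\varphi A_\ell\zeta,\varphi\zeta)_{L^2}\gtrsim d_j\norm{\varphi\zeta}^2$.

Now multiply the equation by $\varphi^2\zeta$ and integrate. The first two terms contribute $\int|\varphi\varphi'|(c+b\cdot e_1)\zeta^2$. Therefore
\begin{equation}\label{dyadic energy}
\int|\varphi\varphi'|\zeta^2+d_j\norm{\varphi\zeta}^2\lesssim\int\varphi^2|R^1+R^2||\zeta|.
\end{equation}
For the first choice of $\varphi_0$ we have $\varphi\asymp1+w$. Then \eqref{dyadic energy} and \eqref{w} give the bound for $d_j\norm{(1+w)\zeta}$. For the second choice we have, uniformly in $i$,
\[
\varphi\asymp w,\qquad|\varphi\varphi'|\gtrsim w^2\br{x_1}^{-1}+w(i)^2\mathbf 1_{\{|x_1-i|<1\}}.
\]
The right side of \eqref{dyadic energy} is then at most a constant times
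\[
\norm{w\br{x_1}^{1/2}R^1}\,\norm{w\br{x_1}^{-1/2}\zeta}+2^{j/2}\norm{wR^2}\,d_j^{1/2}\norm{w\zeta}.
\]
The factors containing $\zeta$ are absorbed on the left, which leaves the bound for $w(i)|\zeta|_{i,0}$.
\end{proof}

\subsection{Solvability in the presence of transport}

\begin{thm}[Existence and uniqueness for \eqref{surface}]\label{linear}
Let $r>n/2+7$. There is $\ep_2>0$ with the following property. If $\sigma\in[0,\bar\sigma]^m$, $\norm{b}_{V^r}\le\ep_2$, and $K\in Z^{r+1}$, then \eqref{surface} has a unique solution $\eta\in E^r_\sigma$, and
\begin{equation}\label{linear estimate}
\norm{\eta}_{E^r_\sigma}+\norm{\br{x_1}^{1/2}\nabla^2\eta}_{H^{r-7}}\lesssim\norm{K}_{Z^{r+1}}.
\end{equation}
\end{thm}
\begin{proof}
In the first two steps we allow $\sigma\in[0,\bar\sigma+1]^m$. We assume either that $\eta\in E^r_\sigma$ is a solution, or that $b=0$ and $\eta=QK$. Put
\[
\mathfrak m=\norm{K}_{Z^{r+1}}+\norm{b}_{V^r}\norm{\eta}_{G^r},
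\]
omitting the last term if $b=0$.

\textbf{Step 1: Low norms.} By Proposition \ref{products}, $\norm{b\cdot\nabla\eta}_{Z^{r-1}}\lesssim\mathfrak m$. The equation reads $\bp(D)\eta=\nabla\cdot K^\sharp$, where $K^\sharp=K+\Pi\nabla(b\cdot\nabla\eta)$ satisfies $\norm{\br{x_1}^{1/2}K^\sharp}_{H^{r-1}}\lesssim\mathfrak m$. The functions $\eta$ and $QK^\sharp$ have the same gradient and are square integrable on strips, so they agree. Lemma \ref{decay} with $t=r-6$ gives
\begin{multline}\label{low}
\norm{\br{x_1}^{1/4}\nabla\eta}_{H^{r-6}}+\norm{\br{x_1}^{1/2}\Theta\nabla\eta}_{H^{r-6}}+\norm{\br{x_1}^{1/2}\nabla^2\eta}_{H^{r-7}}\\
+\sup_i\big(\br{i}^{1/4}|\eta|_{i,0}+\br{i}^{1/2}|\Theta\eta|_{i,0}\big)\lesssim\mathfrak m.
\end{multline}
This controls every part of the $E^r_\sigma$ norm that involves $\Theta$.

\textbf{Step 2: High norms.} Let $j\ge3$. If $\ep_2$ is small then $|b_\ell|\le c/2$, and by \eqref{low} we may apply Lemma \ref{dyadic} to $\zeta=P_j\eta_\ell$. The right side of its equation is
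\[
P_j\Big(\nabla\cdot K_\ell+\Pi(b_\ell\cdot\nabla\eta_\ell)-\sum_{l\ne\ell}\nu_{\ell l}o_l(D)(1-P_0)\eta_l\Big)-\Big([P_j,b_\ell\cdot\nabla]\eta_\ell-\tfrac12(\nabla\cdot b_\ell)P_j\eta_\ell\Big).
\]
The first two terms inside $P_j$ are $O(\mathfrak m)$ in $Z^r$, which embeds in $H^r_{w\br{x_1}^{1/2}}+H^{r+1}_{1+w}$. The sum over $l\ne\ell$ is $O(\mathfrak m)$ in $H^{r+1}_{1+w}$, by \eqref{low} and the second item of Proposition \ref{weighted stokes}. The last bracket is estimated in Lemma \ref{commutator}. By \eqref{LP}, the right side therefore splits as $R^1_j+R^2_j$, with
\[
\sum_{j\ge3}2^{2jr}\Big(\norm{w\br{x_1}^{1/2}R^1_j}^2+2^j\norm{(1+w)R_j^2}^2\Big)\lesssim\mathfrak m^2.
\]
Lemma \ref{dyadic} yields
\[
\sum_{j\ge3}2^{2jr}\Big((2^{-j}+\sigma_\ell2^j)^2\norm{(1+w)P_j\eta_\ell}^2+\sup_iw(i)^2|P_j\eta_\ell|_{i,0}^2\Big)\lesssim\mathfrak m^2.
\]
The blocks with $j\le2$ are controlled by \eqref{low}. Using \eqref{LP} and \eqref{local LP}, we conclude that
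\[
\norm{(1+w)\nabla\eta_\ell}_{H^{r-2}}+\sigma_\ell\norm{(1+w)\nabla^2\eta_\ell}_{H^{r-1}}+\sup_iw(i)|\eta_\ell|_{i,r}\lesssim\mathfrak m.
\]
Also $|\eta|_{i,r-1}\lesssim|\eta|_{i,0}+\norm{\nabla\eta}_{H^{r-2}}\lesssim\mathfrak m$. Thus $\norm{\eta}_{E^r_\sigma}\lesssim\mathfrak m$. For $b=0$ this shows that $Q:Z^{r+1}\to E^r_\sigma$ is bounded. For small $\ep_2$ it proves \eqref{linear estimate} for every solution in $E^r_\sigma$, and hence uniqueness.

\textbf{Step 3: Existence.} Suppose first that all $\sigma_\ell$ are positive. Then $\nabla:E^r_\sigma\to V^r\hookrightarrow G^r$ is bounded, with a norm that depends on $\sigma$. So $BK^\sharp=\Pi\nabla(b\cdot\nabla QK^\sharp)$ defines a bounded operator on $Z^{r+1}$. If $(I-\lambda B)K^\sharp=K$ with $\lambda\in[0,1]$, then $QK^\sharp$ solves \eqref{surface} with $\lambda b$ in place of $b$. Estimate \eqref{linear estimate} then gives $\norm{K^\sharp}_{Z^{r+1}}\le C_\sigma\norm{K}_{Z^{r+1}}$. By the method of continuity $I-B$ is invertible, and $Q(I-B)^{-1}K$ solves \eqref{surface}.

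For general $\sigma$, we solve with the surface tensions $\sigma_\ell+1/N$. By \eqref{linear estimate}, these solutions are bounded in $E^r_\sigma$ uniformly in $N$. Any weak limit as $N\to\infty$ solves \eqref{surface}.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlinear}

\subsection{Preliminaries}

Let $n\ge3$ and let $s>n/2+8$ be an integer. The first three equations of \eqref{flat} say that $\Phi(p,u)=\cL\eta+\cR(U;T,f)$, where $\cR$ has components
\begin{align*}
\cR_1&=(\nabla-\nabla_\cA)\cdot u,\\
\cR_2&=\nabla\cdot(S-S_\cA)+(\nabla-\nabla_\cA)\cdot S_\cA+c\rho_\ell e_1\cdot(\nabla-\nabla_\cA)u-\rho_\ell u\cdot\nabla_\cA u+f_\ell(x,y+\mathfrak s_\ell),\\
\cR_{3,\ell}&=\jump{S}_\ell e_n-\jump{S_\cA}_\ell\cN_\ell+\sigma_\ell(\mathrm H(\eta_\ell)-\Delta\eta_\ell)\cN_\ell\\
&\qquad+(\sigma_\ell\Delta\eta_\ell-g_\ell(1-\Pi)\eta_\ell)(\cN_\ell-e_n)+T_\ell\cN_\ell.
\end{align*}
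Here $S$ and $S_\cA$ are evaluated at $(p,u)$. Put $\mathcal Z^s=Z^s(\Omega)\times Z^{s-1}(\Omega)\times Z^{s-1/2}(\R^d)^m$.

\begin{prop}[Estimates of the nonlinearity]\label{nonlinear}
Let $\ep>0$ be small. Suppose that $U,U'$ have norm at most $\ep$ in $\cX^s_\sigma$, and that $(T,f),(T',f')$ have norm at most $\ep$ in $\cD^s_{1/2}$. Then
\begin{align*}
\norm{\cR(U;T,f)}_{\mathcal Z^s}&\lesssim\norm{U}_{\cX^s_\sigma}^2+\norm{(T,f)}_{\cD^s_{1/2}},\\
\norm{\cR(U;T,f)-\cR(U';T',f')}_{\mathcal Z^{s-1}}&\lesssim\ep\norm{U-U'}_{\cX^{s-1}_\sigma}+\norm{(T-T',f-f')}_{\cD^s_{1/2}}.
\end{align*}
The same bounds hold for $(J-1)u$, in $Z^s$ and $Z^{s-1}$ respectively.
\end{prop}
\begin{proof}
All products below are taken at an index $t\ge s-2>n/2+6$, so Proposition \ref{products} applies. Since $G^t$ is a Banach algebra, an analytic function vanishing at the origin acts on a small ball of $G^t$ as a Lipschitz map. Consequently,
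\[
\cA-I,\ J-1\in G^s(\Omega),\qquad\cN_\ell-e_n\in G^{s-1/2}(\R^d),\qquad\mathfrak s_\ell\in G^{s+1/2}(\Omega),
\]
with norms $O(\norm{\eta}_{G^{s+1/2}})$. Moreover, $\mathrm H(\eta_\ell)-\Delta\eta_\ell$ is linear in $\nabla^2\eta_\ell$, with coefficients of the same size in $G^{s-1/2}$. The functions $\sigma_\ell\nabla^2\eta_\ell$, $(1-\Pi)\eta_\ell$, and $T_\ell$ belong to $V^{s-1/2}$.

It follows that every term of $\cR$, other than $T_\ell e_n$ and the force, is a product of a $V$ factor and a $G$ factor at the required index, or a derivative of such a product at the next index. The same is true of $(J-1)u$. The product estimate gives the first bound for these terms. Applied to differences, with all indices lowered by one, it gives the second. Also, $T_\ell\in Z^{s-1/2}$ and $f_\ell\in Z^{s-1}$, by the second summand in the definition of $Z^t$.

It remains to treat the composition. We write
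\[
f_\ell(x,y+\mathfrak s_\ell)-f_\ell(x,y+\mathfrak s'_\ell)=(\mathfrak s_\ell-\mathfrak s_\ell')\int_0^1\pd_yf_\ell\big(x,y+\lambda\mathfrak s_\ell+(1-\lambda)\mathfrak s'_\ell\big)\,d\lambda.
\]
The changes of variable in the integral preserve each strip. On each strip they differ from the identity by $O(\ep)$ in $H^{s-1}$, and $s-1>n/2+1$. By the chain rule and Sobolev embedding, composition with them is bounded on $H^{s-1}$ of each strip, uniformly. By \eqref{localization}, the integral is thus $O(\norm{(T,f)}_{\cD^s_{1/2}})$ in $H^{s-1}_{\br{x_1}^{1/2}}\hookrightarrow V^{s-1}$. We multiply by $\mathfrak s_\ell-\mathfrak s'_\ell$ using Proposition \ref{products}. Taking $\mathfrak s'_\ell=0$ gives the first bound for the force and, by linearity, its dependence on $f$. The general case gives its dependence on $U$.
\end{proof}

\subsection{Solvability in dimensions three and higher}\label{sec:exist}

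\begin{proof}[Proof of Theorem \ref{thm1}]
Put $r=s+1/2$. Let $\mathcal B$ be the closed ball of radius $\ep_1$ in $\cX^s_\sigma$. By lower semicontinuity, it is complete for the metric of $\cX^{s-1}_\sigma$.

\textbf{Step 1: A fixed point formulation.} Given $U=(p,u,\eta)\in\mathcal B$, define $(\pi,z)=\Phi^{-1}\cR(U;T,f)$ and
\[
b_\ell=\Tr_{\Sigma_\ell}u_\|,\qquad K_\ell=-\Pi\Big(\nabla\Tr_{\Sigma_\ell}z_n+\int_0^{a_\ell}\big(z_\|+(J-1)u_\|\big)\,dy\Big).
\]
Then $\norm{b}_{V^r}\lesssim\ep_1$. By Propositions \ref{products}, \ref{weighted stokes}, and \ref{nonlinear},
\begin{equation}\label{source bound}
\norm{\pi}_{Z^s}+\norm{z}_{Z^{s+1}}+\norm{K}_{Z^{r+1}}\lesssim\norm{U}_{\cX^s_\sigma}^2+\norm{(T,f)}_{\cD^s_{1/2}}.
\end{equation}
Let $\eta^+$ be the solution of \eqref{surface} given by Theorem \ref{linear}. We set $(p^+,u^+)=\Phi^{-1}\cL\eta^++(\pi,z)$ and $\mathcal TU=(p^+,u^+,\eta^+)$.

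We claim that the fixed points of $\mathcal T$ are exactly the solutions of \eqref{flat} in $\mathcal B$. The identity $(p,u)=\Phi^{-1}\cL\eta+(\pi,z)$ is equivalent to the first three equations of \eqref{flat}. Suppose that it holds, so that $u=u[\eta]+z$. Apply $1-\Pi$ to the first expression in \eqref{p(D)} and $\Pi$ to the second. This shows that \eqref{surface} is equivalent to
\begin{equation}\label{blend}
c\pd_1\eta_\ell=(1-\Pi)(u\cdot\cN_\ell)-\Pi\nabla\cdot\int_0^{a_\ell}Ju_\|\,dy.
\end{equation}
On the other hand, $0=J\nabla_\cA\cdot u=\nabla\cdot(Ju_\|,\,u_n-u_\|\cdot\nabla_x\bar\eta)$. Integration in $y$ gives $u\cdot\cN_\ell=-\nabla\cdot\int_0^{a_\ell}Ju_\|\,dy$. So \eqref{blend} is the last equation of \eqref{flat}. The claim now follows from the uniqueness in Theorem \ref{linear}.

\textbf{Step 2: Contraction.} By \eqref{L bound}, \eqref{linear estimate}, and \eqref{source bound},
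\[
\norm{\mathcal TU}_{\cX^s_\sigma}\le C_1\big(\norm{U}^2_{\cX^s_\sigma}+\norm{(T,f)}_{\cD^s_{1/2}}\big)
\]
for some $C_1\ge1$. Thus $\mathcal T$ preserves $\mathcal B$ if $2C_1\ep_1\le1$ and $2C_1\ep_0\le\ep_1$.

Let primes denote the objects built from $U'\in\mathcal B$ and data $(T',f')$. The difference $\eta^+-\eta'^+$ solves \eqref{surface} with coefficient $b$ and with $K$ replaced by
\[
K-K'+\Pi\nabla\big((b-b')\cdot\nabla\eta'^+\big).
\]
The last term is bounded in $Z^r$ by $C\norm{b-b'}_{V^{r-1}}\norm{\eta'^+}_{G^r}$. Since $r-1>n/2+7$, Theorem \ref{linear} applies at index $r-1$. Together with Proposition \ref{nonlinear}, it gives
\[
\norm{\mathcal TU-\mathcal T'U'}_{\cX^{s-1}_\sigma}\lesssim\ep_1\norm{U-U'}_{\cX^{s-1}_\sigma}+\norm{(T-T',f-f')}_{\cD^s_{1/2}}.
\]
For small $\ep_1$, the contraction mapping principle gives the existence, uniqueness, and estimates in the first two items. By Sobolev embedding on strips, $p$, $u$, $\eta$, and $\bar\eta$ are of class $C^3_b$ in each layer, and $\Psi$ is a diffeomorphism. Undoing the change of unknowns of Section \ref{sec:flat} yields a classical solution of \eqref{eulerian}.

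\textbf{Step 3: Dependence on surface tension.} Let $s>n/2+15$, and let $\eta'$ be the surface component of $U^{\sigma'}$. Then $U^{\sigma'}$ also solves \eqref{flat} with surface tensions $\sigma$ and stresses
\[
T_\ell+(\sigma'_\ell-\sigma_\ell)\mathrm H(\eta'_\ell)I.
\]
Estimates \eqref{linear estimate} and \eqref{source bound} control $\Delta\eta'_\ell$ in $H^{r-7}_{\br{x_1}^{1/2}}$. Proposition \ref{products} controls $\mathrm H(\eta_\ell')-\Delta\eta'_\ell$ in $Z^{r-3}$. Hence the change in the data is $O(|\sigma-\sigma'|\norm{(T,f)}_{\cD^s_{1/2}})$ in $\cD^{s-7}_{1/2}$. Moreover, $\cX^s_{\sigma'}\hookrightarrow\cX^{s-7}_\sigma$ uniformly. After decreasing $\ep_0$, we may apply the first two items at index $s-7$, and the third item follows.
\end{proof}

\subsection{Solvability in dimension two}\label{sec:2d}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here we use the flattening and the spaces of \cite{ST1}. When $n=2$, the solution space there is $H^{s+1}(\Omega)\times{}_0H^{s+2}(\Omega)\times H^{s+5/2}(\R)^m$. The target consists of those
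\[
(F_1,F_2,F_3,F_4)\in H^{s+1}(\Omega)\times H^s(\Omega)\times H^{s+1/2}(\R)^m\times H^{s+3/2}(\R)^m
\]
with $F_{4,\ell}-\int_0^{a_\ell}F_1\,dy\in\dot H^{-1}$ for each $\ell$. By \cite[Theorem 5.4]{ST1}, the nonlinear operator of the problem is smooth between these spaces, near zero, for every $\sigma\in[0,\infty)^m$. The implicit function argument of \cite[Theorem 5.5]{ST1} uses \eqref{old} only to invert the linearization, which is
\[
\Phi(p,u)=\big(F_1,F_2,(F_{3,\ell}-o_\ell(D)\eta_\ell e_n)_\ell\big),\qquad\Tr_{\Sigma_\ell}u_n-c\pd_1\eta_\ell=F_{4,\ell}.
\]
Let $z$ be the velocity component of $\Phi^{-1}(F_1,F_2,F_3)$. The first equation determines $(p,u)$ from $\eta$, and the second becomes
\[
\bp(D)\eta=(\Tr_{\Sigma_\ell}z_n-F_{4,\ell})_\ell.
\]
The right side lies in $H^{s+3/2}\cap\dot H^{-1}$, because $\Tr_{\Sigma_\ell}z_n-\int_0^{a_\ell}F_1\,dy=-\pd_1\int_0^{a_\ell}z_1\,dy$. Since $\xi=\xi_1$, Proposition \ref{symbol} gives $|\bp^{-1}|\lesssim|\xi|^{-1}$. So there is exactly one solution $\eta\in H^{s+5/2}$, and the linearization is an isomorphism.
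\end{proof}

\section{Nonexistence below the critical weight}\label{sec:non}

Throughout this section $n\ge3$, and $k$ is an index with $\sigma_k=0$.

\subsection{Finite energy solutions}

\begin{defn}[Finite energy solutions]\label{finite energy}
A pair $(v,\eta)$ is a finite energy solution of \eqref{eulerian} if the following hold for all $\ell$.
\begin{enumerate}
\item The function $\eta_\ell$ is Lipschitz, $\nabla\eta_\ell\in L^2$, $\sigma_\ell\nabla\eta_\ell\in H^1$, and $\norm{\eta_\ell(x_1,\cdot)}_{L^2(\R^{d-1})}\to0$ as $|x_1|\to\infty$. The thickness of each layer has a positive lower bound.
\item The field $v\in H^1\cap L^\infty(\Omega^{\rm e}[\eta])$ is solenoidal, vanishes on $\Sigma_0$, and satisfies $c\pd_1\eta_\ell=v\cdot\cN_\ell$ on $\Sigma_\ell[\eta]$.
\item For every solenoidal $\psi\in H^1(\Omega^{\rm e}[\eta];\R^n)$ that vanishes on $\Sigma_0$ and for large $|x_1|$,
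\begin{multline*}
\sum_\ell\int_{\Omega_\ell[\eta]}\Big(\rho_\ell((v+ce_1)\cdot\nabla v)\cdot\psi+\frac{\mu_\ell}2\DD v:\DD\psi-\mathcal F\cdot\psi\Big)\\
=\sum_\ell\int_{\R^d}\big((\sigma_\ell\mathrm H(\eta_\ell)-g_\ell\eta_\ell)\cN_\ell+T_\ell\cN_\ell\big)\cdot\psi|_{\Sigma_\ell[\eta]}\,dx.
\end{multline*}
\end{enumerate}
\end{defn}

The first item implies that $\eta$ and $\norm{\eta(x_1,\cdot)}$ are bounded, and that $\eta\to0$ uniformly as $|x_1|\to\infty$.

The solutions of Theorem \ref{thm1} and of \cite{LT,ST1} are of this type. The third item follows by integration by parts, and only the decay of $\norm{\eta(x_1,\cdot)}$ needs comment. For Theorem \ref{thm1} it is contained in Lemma \ref{decay}. In \cite{LT,ST1} one has $\nabla\eta\in L^2$ and $|\xi|^{-1}(|\xi_1|+|\xi|^2)\hat\eta\in L^2(B(0,1))$. Cauchy--Schwarz then gives $\hat\eta\in L^2_{\xi'}L^1_{\xi_1}$, and the Riemann--Lebesgue lemma applies.

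\subsection{Construction of the data}

Write $x'=(x_2,x'')$, where $x''$ is absent if $n=3$. Choose $\beta\in C_c^\infty(\R^{d-1})$ with $\beta=x_2$ on $[-1,1]^{d-1}$ and $\pd_2\beta\le1$ everywhere. For instance, multiply $x_2$ by a radially nonincreasing cutoff. Choose $\Xi\in C_c^\infty((-1,1)^{d-1})$ such that $\Gamma=\pd_2\Xi$ has $\norm{\Gamma}=1$, and choose $\vartheta\in C_c^\infty((0,1))$ with integral $1$.

For large $L$ we define a strain rate, a width, and an amplitude by
\[
\lambda=L^{-1}\log^2L,\qquad\ep=L^{-5},\qquad A=\exp(-\log^{3/2}L).
\]
Thus $A$ is smaller than every power of $L^{-1}$, and $e^{-\lambda L}$ is smaller than every power of $A$. Let $\alpha\in C_c^\infty((-2L+1,-L))$ take values in $[0,1]$, equal $1$ on $[-2L+2,-L-1]$, and have derivatives bounded independently of $L$. Define two vector fields on $\R^d$ by
\[
b=-c\lambda\,\alpha(x_1)\beta(x')e_2,\qquad\tilde b=cA\ep\,\vartheta(x_1+2L)\,\Xi(x_2/\ep,x'')e_2.
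\]
The first is the straining flow. The second creates a small ridge upstream of it, through
\[
\varsigma:=\nabla\cdot\tilde b=cA\,\vartheta(x_1+2L)\,\Gamma(x_2/\ep,x''),\qquad\norm{\varsigma}\asymp A\ep^{1/2}.
\]
With $\chi$ and $h_0$ as in Section \ref{sec:flat}, let
\[
\mathcal S(x,y)=\chi(y-a_k)\big((y-a_k)b(x)-\tilde b(x)\big),\qquad W=(\pd_y\mathcal S,-\nabla_x\cdot\mathcal S).
\]
The field $W$ is smooth and solenoidal. It is supported where $-2L\le x_1\le-L$, $|x'|\le C$, and $|y-a_k|\le2h_0$. It is $O(\lambda)$, as is each of its derivatives, and
\begin{equation}\label{W}
W=(b,\ \varsigma-(y-a_k)\nabla\cdot b)\qquad\text{for }|y-a_k|\le h_0.
\end{equation}

We define a block of data by
\[
f^L_\ell=\rho_\ell(W+ce_1)\cdot\nabla W-\mu_\ell\Delta W,\qquad T^L_k=(\mu_k-\mu_{k+1})\DD W(\cdot,a_k),\qquad T^L_\ell=0\ \ (\ell\ne k).
\]
For all $s$ and $\delta$,
\begin{equation}\label{block}
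\norm{(T^L,f^L)}_{\cD^s_\delta}\le C_{s,\delta}\,\lambda L^{1/2+\delta}=C_{s,\delta}\,L^{\delta-1/2}\log^2L.
\end{equation}
Fix a large $L_1$, put $L_{j+1}=e^{L_j}$, and for $j_0\ge1$ let
\begin{equation}\label{bad data}
(T,f)=\sum_{j\ge j_0}(T^{L_j},f^{L_j}).
\end{equation}
These data are smooth and have the decay stated in Theorem \ref{thm2}. By \eqref{block}, they tend to zero in $\cD^s_\delta$ as $j_0\to\infty$, whenever $\delta<1/2$.

\subsection{A weighted energy estimate}

Fix $j_0$, and suppose for contradiction that $(v,\eta)$ is a finite energy solution for the data \eqref{bad data}. We examine it near the block $L=L_j$ and let $j\to\infty$. For the rest of this section, implicit constants may depend on $(v,\eta)$, but not on $j$.

For large $j$ we have $|\eta_\ell|<h_0$ wherever $x_1\le-L$. Then $W$ vanishes near $\Sigma_\ell[\eta]$ for $\ell\ne k$, and \eqref{W} holds on $\Sigma_k[\eta]$. Put $z=v-W$. The kinematic conditions become
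\begin{equation}\label{kinematic}
z\cdot\cN_\ell=c\pd_1\eta_\ell\quad(\ell\ne k),\qquad z\cdot\cN_k=c\pd_1\eta_k+\nabla\cdot(b\eta_k)-\varsigma.
\end{equation}
Let $I=[-4L,-L]$, and define
\[
\kappa(x_1)=\tfrac34\lambda e^{-\operatorname{dist}(x_1,I)},\qquad\varphi(x_1)=\exp\Big(-\int_{-2L}^{x_1}\kappa\Big).
\]
For each $j$, the weight $\varphi$ is bounded above and below, and $\kappa$ is integrable. Hence the quantities
\[
\sE=\norm{\varphi z}_{H^1(\Omega^{\rm e}[\eta])},\qquad\sF^2=\sum_\ell\int_{\R^d}\kappa\varphi^2(\eta_\ell^2+\sigma_\ell|\nabla\eta_\ell|^2)
\]
are finite.

\begin{prop}[The solution follows the straining flow]\label{relative}
For large $j$ we have $\sE+\sF\lesssim\lambda^{-1/2}A\ep^{1/2}$.
\end{prop}
\begin{proof}
\textbf{Step 1: The equation for $z$.} Test the definition of $f^L_\ell$ against $\psi$ over $\Omega_\ell[\eta]$, integrate by parts, and subtract the result from the weak formulation. This gives
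\begin{multline}\label{weak z}
\sum_\ell\int_{\Omega_\ell[\eta]}\Big(\rho_\ell\big((v+ce_1)\cdot\nabla z+z\cdot\nabla W\big)\cdot\psi+\frac{\mu_\ell}2\DD z:\DD\psi\Big)\\
+\sum_\ell\int_{\R^d}(g_\ell\eta_\ell-\sigma_\ell\mathrm H(\eta_\ell))\,\psi\cdot\cN_\ell=\int_{\Omega^{\rm e}[\eta]}\tilde f\cdot\psi+\sum_\ell\int_{\R^d}\tilde T_\ell\cN_\ell\cdot\psi,
\end{multline}
where $\tilde f=\mathcal F-f^L_\ell$ in $\Omega_\ell[\eta]$ and $\tilde T_\ell=T_\ell-(\mu_\ell-\mu_{\ell+1})\DD W(\cdot,a_\ell+\eta_\ell)$.

Both conventions in \eqref{conventions} satisfy $|Y_\ell-y|\le|\eta|$ in $\Omega_\ell[\eta]$, and $\pd_yY_\ell$ is bounded above and below. By the mean value theorem, the $j^{\rm th}$ block contributes at most $C\lambda|\eta|\mathbf 1_I(x_1)$ to $|\tilde f|$ and $|\tilde T|$. The earlier blocks have bounded total $L^2$ norm and are supported in $x_1\ge-L$, where $\varphi\le e^{-3\lambda L/4}$. The later blocks have total $L^2$ norm $O(e^{-L/4})$ by \eqref{block}, while $\varphi\lesssim e^{3\lambda L/2}$ everywhere. Therefore
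\begin{equation}\label{residual}
\norm{\varphi\tilde f}+\norm{\varphi\tilde T}\lesssim\lambda^{1/2}\sF+e^{-3\lambda L/4}.
\end{equation}

\textbf{Step 2: The test function.} We take $\psi=\varphi^2z-B$, where $B$ is the solution of $\nabla\cdot B=-2\kappa\varphi^2z_1$ given by Lemma \ref{lipschitz layers}. The estimates of that lemma are local, and $\kappa$ and $\varphi$ vary by bounded factors on unit intervals. Hence
\begin{equation}\label{B}
\norm{\varphi^{-1}(|B|+|\nabla B|)}\lesssim\lambda\sE,\qquad\norm{\kappa^{-1/2}\varphi^{-1}(|B\cdot\cN_\ell|+|\nabla(B\cdot\cN_\ell)|)}_{L^2(\R^d)}\lesssim\lambda^{1/2}\sE.
\end{equation}
To make $\psi$ admissible, we first multiply $\varphi$ by a cutoff that passes from $1$ to $0$ on $R\le|x_1|\le R+1$. The additional terms this creates below are bounded by the squares of the $H^1$ norms of $z$ and $\eta$, and of the $L^2$ norm of the data, over $\{||x_1|-R|\le3\}$. The constant is independent of $R$. By Definition \ref{finite energy} these terms vanish as $R\to\infty$ with $j$ fixed, so we omit them.

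\textbf{Step 3: Bulk terms.} The field $v+ce_1$ is bounded, solenoidal, and tangent to the boundary of each layer. Thus
\[
\int_{\Omega_\ell[\eta]}((v+ce_1)\cdot\nabla z)\cdot\varphi^2z=\int_{\Omega_\ell[\eta]}\kappa\varphi^2(c+v_1)|z|^2=O(\lambda\sE^2).
\]
The term containing $\nabla W$ is $O(\lambda\sE^2)$, and by \eqref{B} so are all bulk terms on the left that contain $B$. The remaining viscous term equals $\sum_\ell\frac{\mu_\ell}2\int_{\Omega_\ell[\eta]}|\DD(\varphi z)|^2+O(\lambda\sE^2)$. By the Korn inequality in Lemma \ref{lipschitz layers}, the first line of \eqref{weak z} is at least $(C^{-1}-C\lambda)\sE^2$.

\textbf{Step 4: Interface terms.} Let $\ell\ne k$ and put $N=|\cN_\ell|$. By \eqref{kinematic} and integration by parts,
\[
\int(g_\ell\eta_\ell-\sigma_\ell\mathrm H(\eta_\ell))\varphi^2z\cdot\cN_\ell=c\int\kappa\varphi^2\Big(g_\ell\eta_\ell^2+2\sigma_\ell(N-1)-2\sigma_\ell\frac{(\pd_1\eta_\ell)^2}{N}\Big).
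\]
Here $N-1\gtrsim|\nabla\eta_\ell|^2$. The last term is $O(\lambda\sE^2)$, by \eqref{kinematic} and the trace theorem. For $\ell=k$ we use $\sigma_k=0$ and $b\cdot e_1=0$ to get
\[
\int g_k\eta_k\varphi^2z\cdot\cN_k=g_k\int\big(c\kappa+\tfrac12\nabla\cdot b\big)\varphi^2\eta_k^2-g_k\int\varphi^2\eta_k\varsigma.
\]
Since $\nabla\cdot b\ge-c\lambda\mathbf 1_I$, we have $c\kappa+\frac12\nabla\cdot b\ge c\kappa/3$. On the support of $\varsigma$ we have $\varphi\le1$ and $\kappa=3\lambda/4$, so the last integral is $O(\lambda^{-1/2}A\ep^{1/2}\sF)$. The interface terms on the left that contain $B$ are $O(\lambda^{1/2}\sE\sF)$, by \eqref{B} and one integration by parts in $\mathrm H$.

Finally, the right side of \eqref{weak z} is at most $C\sE$ times the left side of \eqref{residual}. Altogether,
\[
\sE^2+\sF^2\lesssim\lambda\sE^2+\lambda^{1/2}\sE\sF+e^{-3\lambda L/4}\sE+\lambda^{-1/2}A\ep^{1/2}\sF.
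\]
Since $\lambda\to0$ and $e^{-3\lambda L/4}=o(A\ep^{1/2})$, the proposition follows.
\end{proof}

\subsection{Compression of the ridge}

\begin{proof}[Proof of Theorem \ref{thm2}]
We continue with the supposed solution, and define
\[
M(x_1)=\exp\Big(\lambda\int_{-\infty}^{x_1}\alpha\Big),\qquad X(x)=\Gamma\big(M(x_1)x_2/\ep,\,x''\big).
\]
The function $X$ is bounded, and it is supported where $|x_2|\le\ep/M$ and $x''\in[-1,1]^{d-2}$. There $\beta=x_2$, so $(ce_1+b)\cdot\nabla X=0$. On the support of $\varsigma$ we have $M=1$, whence $\int_{\R^d}X\varsigma=cA\ep$. We also note that
\begin{equation}\label{M}
M(x_1)\gtrsim e^{\lambda(x_1+2L)}=\varphi(x_1)^{-4/3}\qquad\text{for }x_1\in I.
\end{equation}

Let $\mathsf m(x_1)=\int_{\R^{d-1}}\eta_kX\,dx'$. We multiply the second identity in \eqref{kinematic} by $X$ and integrate. For any $t_0\in[-4L,-3L]$ this gives
\begin{equation}\label{mass}
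A\ep=\mathsf m(-L)-\mathsf m(t_0)-\frac1c\int_{t_0}^{-L}\int_{\R^{d-1}}X\,z\cdot\cN_k\,dx'\,dx_1.
\end{equation}
We show that each term on the right is $o(A\ep)$ as $j\to\infty$.

First, $\eta_k$ is bounded, so \eqref{M} gives $|\mathsf m(-L)|\lesssim\ep e^{-\lambda L}=o(A\ep)$.

Second, on $[-4L,-3L]$ we have $\varphi\ge e^{3\lambda L/4}$, and the integral of $\kappa$ over this interval exceeds $1$. So we can choose $t_0$ with $\norm{\eta_k(t_0,\cdot)}\le e^{-3\lambda L/4}\sF$. By Proposition \ref{relative},
\[
|\mathsf m(t_0)|\le\ep^{1/2}e^{-3\lambda L/4}\sF\lesssim\lambda^{-1/2}e^{-3\lambda L/4}A\ep=o(A\ep).
\]

Third, the trace of $\varphi z$ on $\Sigma_k[\eta]$ is $O(\sE)$ in $H^{1/2}(\R^d)$, and this space embeds in $L^2_{x_1,x''}L^4_{x_2}$. By \eqref{M}, $\norm{X}_{L^{4/3}_{x_2}}\lesssim(\ep/M)^{3/4}\lesssim\ep^{3/4}\varphi$ for $x_1\in I$. H\"older's inequality and Proposition \ref{relative} now bound the integral in \eqref{mass} by
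\[
C\ep^{3/4}L^{1/2}\sE\lesssim A\ep\cdot\ep^{1/4}(L/\lambda)^{1/2}\le A\ep L^{-1/4}.
\]

Thus \eqref{mass} fails for large $j$. The data \eqref{bad data} therefore admit no finite energy solution, whatever the value of $j_0$.
\end{proof}

\appendix
\section{Analytic tools}\label{appendix}

\subsection{Weighted Sobolev spaces}\label{app:weights}

Let $\omega(x_1)>0$ be smooth, with $|\omega^{(j)}|\le C_j\omega$ and $\omega(a)\le C\br{a-a'}^N\omega(a')$. For $t\ge0$, a partition of unity gives
\begin{equation}\label{localization}
\norm{\omega F}_{H^t}^2\asymp\sum_i\omega(i)^2|F|_{i,t}^2.
\end{equation}
On $\R^d$ we also have the standard equivalences (see \cite[Section 4.2]{ET})
\begin{equation}\label{LP}
\norm{\omega F}^2_{H^t}\asymp\norm{\omega\br{D}^tF}^2\asymp\sum_{j\ge0}2^{2jt}\norm{\omega P_jF}^2.
\end{equation}
The constants are unchanged when $\omega$ is translated. Taking $\omega=\br{x_1-i}^{-N/2}$, we get, for every $N\ge0$,
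\begin{equation}\label{local LP}
|F|_{i,t}^2\lesssim\sum_{i',j}\frac{2^{2jt}|P_jF|_{i',0}^2}{\br{i-i'}^N},\qquad\sum_j2^{2jt}|P_jF|_{i,0}^2\lesssim\sum_{i'}\frac{|F|^2_{i',t}}{\br{i-i'}^N}.
\end{equation}

\subsection{A commutator estimate}

\begin{lem}\label{commutator}
Let $n\ge3$ and $r>n/2+7$. For $b\in V^r(\R^d;\R^d)$ and $\zeta\in G^r(\R^d)$, put $\mathcal C_j=[P_j,b\cdot\nabla]\zeta-\frac12(\nabla\cdot b)P_j\zeta$. Then
\[
\sum_j2^{2jr}\norm{w\br{x_1}^{1/2}\mathcal C_j}^2\lesssim\norm{b}_{V^r}^2\norm{\zeta}^2_{G^r}.
\]
\end{lem}
\begin{proof}
Write $|F|_{i,\rm Lip}=|F|_{i,\infty}+|\nabla F|_{i,\infty}$. We claim that for every $N$,
\begin{equation}\label{local commutator}
\Big(\sum_j2^{2jr}|\mathcal C_j|_{i,0}^2\Big)^{1/2}\lesssim\sum_{i',i''}\frac{|b|_{i',\rm Lip}|\zeta|_{i'',r}+|b|_{i',r}|\zeta|_{i'',\rm Lip}}{\br{i-i'}^N\br{i-i''}^N}.
\end{equation}
For the term $(\nabla\cdot b)P_j\zeta$ this follows from \eqref{local LP}. For the commutator, write $b=\sum b^{i'}$ and $\zeta=\sum\zeta^{i''}$, using a partition of unity subordinate to the strips. When $\max\{|i-i'|,|i-i''|\}\le5$, we use the classical estimate \cite[Lemma 2.100]{BCD}
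\[
\Big(\sum_j2^{2jr}\norm{[P_j,b^{i'}\cdot\nabla]\zeta^{i''}}^2\Big)^{1/2}\lesssim\norm{\nabla b^{i'}}_{L^\infty}\norm{\zeta^{i''}}_{H^r}+\norm{b^{i'}}_{H^r}\norm{\nabla\zeta^{i''}}_{L^\infty}.
\]
Otherwise, let $R$ denote this maximum. On the $i^{\rm th}$ strip, each of $P_j(b^{i'}\cdot\nabla\zeta^{i''})$ and $b^{i'}\cdot P_j\nabla\zeta^{i''}$ either vanishes or involves the kernel of $P_j$ only at distances $\gtrsim R$. It is then $O((2^jR)^{-N'}|b|_{i',\infty}|\zeta|_{i'',1})$ in $L^2$, for every $N'$. This proves \eqref{local commutator}.

By Proposition \ref{products}, the sequences $\br{i}^{1/2}|b|_{i,\rm Lip}$ and $w(i)|b|_{i,r}$ are $O(\norm{b}_{V^r})$ in $\ell^2$. The corresponding sequences for $\zeta$ are $O(\norm{\zeta}_{G^r})$ in $\ell^\infty$. We multiply \eqref{local commutator} by $w(i)\br{i}^{1/2}$ and apply Young's convolution inequality.
\end{proof}

\subsection{Korn's inequality and the divergence in Lipschitz layers}

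\begin{lem}\label{lipschitz layers}
Let $\eta$ be bounded and Lipschitz, and suppose that the thickness of each layer has a positive lower bound. The following hold with constants depending on $\eta$.
\begin{enumerate}
\item If $z\in H^1(\Omega^{\rm e}[\eta];\R^n)$ vanishes on $\Sigma_0$, then $\norm{z}_{H^1}\lesssim\norm{\DD z}$.
\item There is a partition of $\R^d$ into congruent cubes $\mathsf Q$, of side at most $1$, with the following property. For each $F\in L^2(\Omega^{\rm e}[\eta])$ there is $B\in H^1(\Omega^{\rm e}[\eta];\R^n)$, vanishing on $\Sigma_0$, such that $\nabla\cdot B=F$ and
\[
\norm{B}_{H^1(\mathsf Q^{\rm e})}+\sum_\ell\norm{B|_{\Sigma_\ell[\eta]}\cdot\cN_\ell}_{H^1(\mathsf Q)}\lesssim\norm{F}_{L^2(\mathsf Q^{\rm e})}
\]
for every column $\mathsf Q^{\rm e}=(\mathsf Q\times\R)\cap\Omega^{\rm e}[\eta]$. Each function $B|_{\Sigma_\ell[\eta]}\cdot\cN_\ell$ is smooth on $\R^d$.
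\end{enumerate}
\end{lem}
\begin{proof}
Choose the side of the cubes small in terms of the Lipschitz constant and the thickness. Then every column $\mathsf Q^{\rm e}$, and every cell $\mathsf Q_\ell=\mathsf Q^{\rm e}\cap\Omega_\ell[\eta]$, has bounded diameter and is star-shaped with respect to a ball of fixed radius. For the columns, we may take these balls inside a flat slab $\R^d\times(0,t)\subset\Omega^{\rm e}[\eta]$.

On such a column, $\norm{\nabla z}$ is controlled by $\norm{\DD z}$ together with the norm of $\nabla z$ on the ball \cite{KO}. We sum over the columns and use Korn's inequality in the flat slab \cite[Lemma 2.7]{Be1}. Poincar\'e's inequality in $y$ then gives the first item.

For the second item, let $\theta_{\mathsf Q}\in C_c^\infty(\mathsf Q)$ be translates of one function with integral $1$. On $\mathsf Q^{\rm e}$, let $\beta_{\mathsf Q}(x,y)$ be the function that is affine in $y$ within each layer, vanishes on $\Sigma_0$, and equals $\sum_{l\le\ell}\int_{\mathsf Q_l}F$ on $\Sigma_\ell[\eta]$. Put $B^1=\theta_{\mathsf Q}\beta_{\mathsf Q}e_n$ there. Then $F-\nabla\cdot B^1$ has mean zero on each cell. Bogovski\u\i's lemma \cite[Lemma III.3.1]{Ga} gives $B^0\in H^1_0(\mathsf Q_\ell)$ with this divergence, and with a uniform bound. The field $B=B^0+B^1$ has the required properties, since on $\mathsf Q$ the function $B|_{\Sigma_\ell[\eta]}\cdot\cN_\ell$ equals $\theta_{\mathsf Q}\sum_{l\le\ell}\int_{\mathsf Q_l}F$.
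\end{proof}

\end{document}
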